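\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Bes}{\dot B^{\frac12}_{2,1}}

\begin{document}

\title{No solitary gravity or capillary waves in 2-d deep water: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ifrim and Tataru proved that a two dimensional irrotational fluid of infinite depth carries no solitary waves if gravity alone, or surface tension alone, acts on it. Their proof combines the Besov regularity of a conformal map with a commutator estimate for the Hilbert transform.

In this article we prove both results directly in the fluid domain, using only the maximum principle and the mean value property of harmonic functions. The free surface can be any Lipschitz graph whose slope tends to zero at infinity. The same argument gives the results in holomorphic coordinates, where overhanging and crested waves are allowed.
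\end{abstract}

\maketitle

\section{Introduction}

A solitary water wave is a disturbance of the free surface of an ideal fluid which travels without changing its shape and flattens out at infinity. Whether such waves exist depends on the depth and on the restoring forces. In two dimensions, gravity supports them over a flat bottom \cite{FH,AT}, while in deep water they exist when gravity and surface tension act together \cite{IK,Buffoni}.

In deep water with only one of these forces the answer is negative. For gravity waves, profiles of one sign were excluded by Sun~\cite{Sun}, under a decay assumption, and by Craig~\cite{Craig}, who used the maximum principle. Hur~\cite{Hur} used a Pohozaev identity to exclude all profiles with $|x|^{-1-\epsilon}$ decay. Ifrim and Tataru~\cite{IT} then proved nonexistence at critical regularity with no decay rate, for both gravity and capillary waves. Their method was adapted to capillary waves in finite depth in \cite{IPTT}. Recently Lokharu and Nilsson~\cite{LN} excluded three dimensional gravity solitary waves in a finite energy class, again by an integral identity.

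Our aim is to give a simpler proof of the theorems in \cite{IT}. The proof there has three stages. The Besov regularity of the surface is first transferred to the conformal map. Moser estimates and the equation then show that the wave has finite energy. Finally, the error in a truncated Pohozaev identity is controlled by a refinement of the Coifman--Meyer commutator estimate.

None of these stages is needed here. We use instead a harmonic function $\Phi\geq 0$ whose gradient has the size of the squared velocity. At depth $s$ it satisfies
\begin{equation}\label{idea}
|\nabla\Phi|\lesssim s^{-2}\,\Phi .
\end{equation}
Since $s^{-2}$ is integrable at infinity, $\Phi$ cannot tend to zero at great depth unless it vanishes identically. For a solitary wave it does tend to zero.

For gravity waves, $\Phi$ is the deep water version of the flow force flux function of Kozlov, Lokharu and Wheeler~\cite{KLW}, whose work is the closest to ours in method. They showed in finite depth that this function equals the squared elevation on the surface, and is therefore positive, and they noted that it is implicit in Babenko's equation~\cite{Babenko}. They then excluded subcritical solitary waves using Harnack's inequality and precise exponential asymptotics. For a flow force function with surface tension, see \cite{BM}. What we add is the inequality \eqref{idea}, which makes any asymptotic analysis unnecessary.

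\subsection{The Eulerian equations}

We work in a frame which moves with the speed $c\in\R$ of the wave, and write $z=x+iy$. The fluid occupies the domain $\Omega=\{y<\eta(x)\}$, with boundary $\Gamma$. Its velocity, as measured in the rest frame, is $(u,v)=\nabla\phi$ with $\phi$ harmonic. Thus
\[
w=u-iv
\]
is holomorphic in $\Omega$. Setting $\theta=\arctan\eta_x$, the curvature of $\Gamma$ is $\partial_x\sin\theta$, and the kinematic and dynamic boundary conditions read
\begin{align}
v&=(u-c)\eta_x &&\text{on }\Gamma, \label{kin}\\
B:=2cu-|w|^2&=2g\eta-2\sigma\,\partial_x\sin\theta &&\text{on }\Gamma. \label{dyn}
\end{align}
Here $g$ is the gravity and $\sigma$ is the surface tension. These are Zakharov's equations, as used in \cite{IT}, for functions of $x-ct$.

\subsection{Regularity and behavior at infinity}

Of the surface we ask only that
\begin{equation}\label{flat}
\eta \text{ is Lipschitz},\qquad \lim_{R\to\infty}\|\eta_x\|_{L^\infty(|x|>R)}=0 .
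\end{equation}
This is weaker than the hypothesis $\eta_x\in\Bes$ of \cite{IT}. Indeed, by the Cauchy--Schwarz inequality on dyadic intervals, a function in $\Bes$ has an integrable Fourier transform, so it is continuous and tends to zero at infinity.

To describe the velocity we restrict it to the translates of $\Gamma$,
\[
w_\tau(x)=w(x+i\eta(x)-i\tau),\qquad \tau>0 .
\]
Its trace on $\Gamma$ is the limit $w_0$ of $w_\tau$ in $L^2_{loc}$ as $\tau\to0$. The fluid is at rest at great depth, which we require only along one vertical line:
\begin{equation}\label{rest}
\lim_{s\to\infty}w(-is)=0 .
\end{equation}
By a \emph{solitary wave} we mean a pair $(\eta,w)$ satisfying \eqref{flat} and \eqref{rest}, for which the trace exists and solves \eqref{kin}, \eqref{dyn} in the sense of distributions.

The critical space $X$ for the velocity is $\dot H^1$ for gravity waves and $L^2$ for capillary waves. As in \cite{IT}, the velocity in $\Omega$ is understood to be the extension determined by its trace. Precisely,
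\begin{equation}\label{trace}
\nabla\phi|_{y=\eta}\in X \qquad\text{means that}\qquad \sup_{\tau\geq0}\|w_\tau\|_X<\infty .
\end{equation}
Thus $w'$, respectively $w$, belongs to the usual Hardy space of $\Omega$.\footnote{In \cite{IT} this is expressed in conformal coordinates, by asking that the velocity have only negative frequencies. The two descriptions of the Hardy space agree, see \cite{Kenig,DL}. Our proofs do not use this fact.}

\subsection{The nonexistence results}

The next two statements contain Theorems 1 and 2 of \cite{IT}. The first concerns gravity waves.

\begin{theorem}\label{t:g}
Let $g>0$ and $\sigma=0$. Then every solitary wave with $\nabla\phi|_{y=\eta}\in\dot H^1$ is trivial: $w=0$ and $\eta=0$.
\end{theorem}

Neither the elevation nor the velocity is assumed to be bounded, and stagnation points are allowed. The $\dot H^1$ bound serves only to show that $w$ is continuous in $\overline\Omega$ and of size $o(|z|^{1/2})$ at infinity. The second statement concerns capillary waves.

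\begin{theorem}\label{t:c}
Let $g=0$ and $\sigma>0$. Then every solitary wave with $\nabla\phi|_{y=\eta}\in L^2$ is trivial: $w=0$ and $\eta$ is constant.
\end{theorem}

Section~\ref{s:flux} contains the argument common to both problems. We apply it to gravity waves in Section~\ref{s:g} and to capillary waves in Section~\ref{s:c}. Each of these two sections ends with the corresponding result in holomorphic coordinates. This recovers Theorems 3 and 4 of \cite{IT}, as well as the corollary there on crested waves.

\section{Flux functions and a rigidity principle}\label{s:flux}

\subsection{The boundary identities}

The following identities are forms of the classical conservation laws for mass and momentum, see for instance \cite{BO}.

\begin{lemma}\label{l:flux}
For a solitary wave, the primitives of $w$ and $w^2$ extend continuously to $\overline\Omega$. Along $\Gamma$ they are locally absolutely continuous, with differentials $w\,dz$ and $w^2dz$, and
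\begin{equation}\label{flux}
\Im (w\,dz)=c\,d\eta,\qquad \Im(w^2dz)=B\,d\eta,\qquad \Re\big((w^2-2cw)\,dz\big)=-B\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $G'=w^k$ with $k\in\{1,2\}$, and $G_\tau(x)=G(x+i\eta(x)-i\tau)$. Then $\partial_xG_\tau=w_\tau^k(1+i\eta_x)$ converges in $L^1_{loc}$ as $\tau\to0$. By Fubini's theorem there is an $x_0$ with $\int_0^1|w_\tau(x_0)|^2d\tau<\infty$, and then $G_\tau(x_0)$ converges as well. Hence $G_\tau$ converges locally uniformly, and the limit has derivative $w_0^k(1+i\eta_x)$.

By \eqref{kin}, the coefficients of $dx$ on the left sides of \eqref{flux} are
\begin{align*}
u\eta_x-v&=c\eta_x,\\
(u^2-v^2)\eta_x-2uv&=\big(u^2-v^2-2u(u-c)\big)\eta_x=B\eta_x,\\
u^2-v^2-2cu+2v(u-c)\eta_x&=u^2+v^2-2cu=-B. \qedhere
\end{align*}
\end{proof}

\subsection{The maximum principle}

We use the classical Phragm\'en--Lindel\"of principle \cite[Chapter 2, \S9]{PW} in the following form.\footnote{Apply the principle for subharmonic functions in a sector to $(F-M)_+$, extended by zero outside $D$.}

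\begin{quote}
(PL) \emph{Let $D$ be an open subset of a sector of opening $\pi/\gamma$, where $\gamma>\frac12$. Let $F\in C(\overline D)$ be harmonic in $D$, with $F_+=o(|z|^\gamma)$ at infinity. If $F\leq M$ on $\partial D$, then $F\leq M$ in $D$.}
\end{quote}

Here and in the next subsection $\eta$ is any function satisfying \eqref{flat}. We fix $a$ so large that $\overline\Omega$ lies in the sector $\{y<a+|x|\}$, whose opening is $3\pi/2$. In this sector $|\arg(a+iz)|<3\pi/4$.

We call a real harmonic function $F$ in $\Omega$ \emph{admissible} if it is continuous in $\overline\Omega$ and one of the following holds at infinity:
\begin{enumerate}
\item[(A)] $F=O(|z|^{1/2})$;
\item[(B)] $F=o(|z|^2)$ and $F(-is)=o(s)$, and $\eta$ is bounded above.
\end{enumerate}
For a given $\Omega$, these functions form a vector space which contains the constants.

\begin{lemma}\label{l:max}
Let $F$ be admissible.

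a) If $F\leq0$ on $\Gamma$, then $F\leq 0$ in $\Omega$.

b) We have $\displaystyle\limsup_{z\to\infty,\ z\in\Omega}F\leq\limsup_{z\to\infty,\ z\in\Gamma}F$.
\end{lemma}

\begin{proof}
a) In case (A) this is (PL) with $\gamma=2/3$. In case (B), let $\epsilon>0$ and $F_\epsilon=F+\epsilon(y-\sup\eta)$. This function is nonpositive on $\Gamma$ and bounded above on $\Omega\cap\{x=0\}$. Each of the sets $\Omega\cap\{\pm x>0\}$ lies in a quadrant, so (PL) with $\gamma=2$ shows that $F_\epsilon$ is bounded above in $\Omega$. Then (PL) with $\gamma=2/3$ gives $F_\epsilon\leq0$, and we let $\epsilon\to0$.

b) The harmonic function $b=\Re\big((a+iz)^{-1/2}\big)$ is positive in $\overline\Omega$ and tends to zero at infinity. If $F\leq M$ on $\Gamma$ outside a compact set, then $F\leq M+Cb$ on all of $\Gamma$ for some $C$. By part a), the same bound holds in $\Omega$.
\end{proof}

\subsection{The rigidity principle}

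This is the main step of the proof.

\begin{proposition}\label{p:rigid}
Let $\Phi$ and $h$ be admissible, and suppose that for some $K>0$:
\begin{enumerate}
\item[(i)] $h^2\leq K\Phi$ on $\Gamma$;
\item[(ii)] $|\nabla\Phi|\leq K|\nabla h|^2$ at the points $-is$, for all large $s$;
\item[(iii)] $\limsup_{s\to\infty}\Phi(-is)\leq0$.
\end{enumerate}
Then $\Phi=h=0$.
\end{proposition}

\begin{proof}
For each $\lambda\in\R$ the admissible function $2\lambda h-\lambda^2-K\Phi$ is nonpositive on $\Gamma$, and hence in $\Omega$. Taking the supremum over $\lambda$ we obtain
\begin{equation}\label{inside}
h^2\leq K\Phi\qquad\text{in }\Omega .
\end{equation}

Since $\eta=o(|x|)$, for large $s$ the closed disc with center $-is$ and radius $s/2$ lies in $\Omega$. Denote by $\langle\,\cdot\,\rangle$ the average over its boundary circle. The first Fourier mode of $h$ on this circle is $\frac s2\,\nabla h(-is)\cdot(\cos\vartheta,\sin\vartheta)$. Thus Bessel's inequality, \eqref{inside} and the mean value property give
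\[
\frac{s^2}{8}\,|\nabla h(-is)|^2\leq\langle h^2\rangle\leq K\langle\Phi\rangle=K\Phi(-is).
\]
By (ii), it follows that
\[
\Big|\frac{d}{ds}\Phi(-is)\Big|\leq\frac{8K^2}{s^2}\,\Phi(-is).
\]
Hence $e^{-8K^2/s}\,\Phi(-is)$ is nonnegative and nondecreasing for large $s$. By (iii) it tends to zero, so it vanishes. The nonnegative harmonic function $\Phi$ therefore has an interior zero. We conclude that $\Phi=0$, and then $h=0$ by \eqref{inside}.
\end{proof}

\section{Gravity waves}\label{s:g}

\begin{proof}[Proof of Theorem~\ref{t:g}]
We use Lemma~\ref{l:flux} with $B=2g\eta$. For suitable constants of integration, the harmonic functions
\[
\Phi=\Im\int w^2\,dz,\qquad h=\Im\int w\,dz
\]
satisfy
\[
\Phi=g\eta^2,\quad h=c\eta\quad\text{on }\Gamma,\qquad\qquad |\nabla\Phi|=|w|^2=|\nabla h|^2\quad\text{in }\Omega .
\]
Thus (i) and (ii) of Proposition~\ref{p:rigid} hold. Once we check admissibility and (iii), the proposition gives $\Phi=0$, and so $w=0$ and $\eta=0$. Both checks would be immediate if $w$ were known to tend to zero in all directions. The two steps below deal with its possible growth.

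\medskip
{\bf STEP 1.} \emph{Admissibility.} By \eqref{trace} the functions $w_\tau$ are uniformly H\"older continuous with exponent $\frac12$, so they converge to $w_0$ locally uniformly. Thus $w$ is continuous in $\overline\Omega$, and in view of \eqref{rest} we have $|w|\lesssim1+|x|^{1/2}$. On the surface, for every $R$,
\[
|w_0(x)|\leq C_R+|x|^{1/2}\|\partial_xw_0\|_{L^2(\R\setminus[-R,R])},
\]
so $w_0=o(|x|^{1/2})$. The bounded holomorphic function $(a+iz)^{-1/2}w$ therefore tends to zero along $\Gamma$. Applying Lemma~\ref{l:max} b) to its real and imaginary parts, with both signs, we get $w=o(|z|^{1/2})$ in $\Omega$.

Integrating along the vertical axis and then along a translate of $\Gamma$, we see that $\Phi$ and $h$ are $o(|z|^2)$. By \eqref{rest} they are $o(s)$ at $-is$. The harmonic function $\Re (w^4)$ has the same two properties. Finally, $2g\eta=c^2-|w-c|^2$ is bounded above. Hence all three functions satisfy (B).

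\medskip
{\bf STEP 2.} \emph{The limit at great depth.} We compare $|w|^4$ with $\Re(w^4)$, as in M.~Riesz's treatment of conjugate functions~\cite{Riesz}. By \eqref{kin} and \eqref{flat}, as $z\to\infty$ along $\Gamma$ we have
\[
|w|^4-\Re (w^4)=8u^2v^2=8u^2(u-c)^2\eta_x^2=o(1+|w|^4),
\]
and so $|w|^4\leq2\Re (w^4)+o(1)$. Given $\epsilon>0$, it follows that on $\Gamma$
\[
\Phi=\frac{(2cu-|w|^2)^2}{4g}\leq\epsilon+C_\epsilon|w|^4\leq\epsilon+2C_\epsilon\Re (w^4)+o(1).
\]
We apply Lemma~\ref{l:max} b) to $\Phi-2C_\epsilon\Re (w^4)$ and use \eqref{rest}. This gives $\limsup_{s\to\infty}\Phi(-is)\leq\epsilon$, which proves (iii).
\end{proof}

\subsection{Overhanging and crested waves}

In holomorphic coordinates the fluid is parametrized by a conformal map $Z(\zeta)=\zeta+W(\zeta)$ defined in the lower half-plane $\HH$. The surface $\{Z(\alpha):\alpha\in\R\}$ need not be a graph. We assume that $W$ is holomorphic in $\HH$ and continuous in $\overline\HH$, and that
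\begin{equation}\label{W}
W'(\zeta)\to0\ \text{ as }\zeta\to\infty,\qquad |1+W'|\geq\delta>0\ \text{ in }\HH .
\end{equation}
On the real line we write $1+W_\alpha=\rho e^{i\theta}$. The equation for gravity waves considered in \cite{IT} is
\begin{equation}\label{g-hol}
2g\,\Im W=c^2(1-\rho^{-2}).
\end{equation}

\begin{theorem}\label{t:g-hol}
Let $g>0$ and let $W$ be as above. Assume that, away from finitely many points, $W'$ extends continuously to $\R$ and \eqref{g-hol} holds. Then $W$ is a real constant.
\end{theorem}

In \cite{IT} it is assumed that $W_\alpha$, or $W_\alpha/(1+W_\alpha)$ in the case of crested waves, belongs to $\Bes$ and has only negative frequencies. Such a function has an integrable Fourier transform, so its holomorphic extension is continuous in $\overline\HH$ and tends to zero at infinity. This gives the first part of \eqref{W}. The second part is the lower bound assumed in \cite{IT}.\footnote{Since $Z$ is conformal, $1+W'$ has no zeros in $\HH$, and the bound is understood in all of $\HH$. The proofs in \cite{IT} use this when they treat $W_\alpha/(1+W_\alpha)$ as holomorphic. The absence of interior zeros is stated explicitly in \cite{IPTT}.} Thus Theorem~\ref{t:g-hol} contains both \cite[Theorem 3]{IT} and its corollary, and it needs no information about the angles of the crests.

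\begin{proof}
We apply Proposition~\ref{p:rigid} in the domain $\HH$. Set
\begin{equation}\label{f}
f=Z'+\frac1{Z'}-2=\frac{(W')^2}{1+W'},
\end{equation}
and let
\[
\Phi=c^2\,\Im\int f\,d\zeta,\qquad h=\Im W .
\]
Since $f-W'=1/Z'-1$ is bounded, $\Phi$ is continuous in $\overline\HH$. By \eqref{W} both functions are $o(|\zeta|)$, hence admissible, and $|\nabla\Phi|\leq c^2\delta^{-1}|\nabla h|^2$. This is (ii). On $\R$, away from finitely many points,
\[
\Phi_\alpha=c^2(1-\rho^{-2})\,\rho\sin\theta=2g\,hh_\alpha .
\]
By continuity we can normalize $\Phi$ so that $\Phi=gh^2$ on all of $\R$, which gives (i). By \eqref{g-hol} these boundary values tend to zero at infinity, so Lemma~\ref{l:max} b) gives (iii). Hence $\Im W=0$.
\end{proof}

\section{Capillary waves}\label{s:c}

\begin{proof}[Proof of Theorem~\ref{t:c}]
We first check that the primitives of $w$ and $w^2$ are $O(|z|^{1/2})$. For large $s$, the disc with center $-is$ and radius $s/2$ is covered by the curves $\Gamma-i\tau$ with $0<\tau<2s$. The mean value property and \eqref{trace} give
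\[
|w(-is)|^2\lesssim s^{-2}\int_0^{2s}\|w_\tau\|_{L^2}^2\,d\tau\lesssim s^{-1},
\]
which yields the desired bound on the vertical axis. Along each curve $\Gamma-i\tau$, between the abscissas $0$ and $x$, the two primitives vary by $O(|x|^{1/2})$ and $O(1)$ respectively, again by \eqref{trace}. Thus their real and imaginary parts satisfy (A).

If $c=0$, then $\Im\int w\,dz$ is constant on $\Gamma$ by \eqref{flux}, and so also in $\Omega$ by Lemma~\ref{l:max} a). Hence $w=0$. Then $\theta$ is constant by \eqref{dyn}, and zero by \eqref{flat}.

Now let $c\neq0$. By \eqref{dyn} we have $-2\sigma\,\partial_x\sin\theta=B\in L^1_{loc}$. Since $\cos\theta$ is bounded away from zero, $\theta$ is locally absolutely continuous, and $B\eta_x=2\sigma\,\partial_x\cos\theta$. By Lemma~\ref{l:flux}, for suitable constants of integration the admissible functions
\[
\Phi=-\Im\int w^2\,dz,\qquad h=\Re\int(w^2-2cw)\,dz
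\]
have the boundary values
\begin{equation}\label{c-bdry}
\Phi=2\sigma(1-\cos\theta),\qquad h=2\sigma\sin\theta .
\end{equation}
We verify the hypotheses of Proposition~\ref{p:rigid}. Condition (i) follows from $\sin^2\theta\leq2(1-\cos\theta)$. For large $s$ we have $|w(-is)|\leq|c|$, and at such points
\[
|\nabla h|^2=|w|^2|w-2c|^2\geq c^2|w|^2=c^2|\nabla\Phi|,
\]
which is (ii). Finally, $\theta\to0$ at infinity, so Lemma~\ref{l:max} b) gives (iii). Hence $\Phi=0$, which means that $w=0$ and $\theta=0$.
\end{proof}

\subsection{Overhanging waves}

With $1+W_\alpha=\rho e^{i\theta}$ as before, the equation for capillary waves in holomorphic coordinates is
\begin{equation}\label{c-hol}
2i\sigma\,\partial_\alpha e^{i\theta}=c^2\Big(W_\alpha+\frac{\overline{W_\alpha}}{1+\overline{W_\alpha}}\Big)=c^2(\rho-\rho^{-1})e^{i\theta}.
\end{equation}
This is the equation in \cite[Theorem 4]{IT}, up to a factor of $2$ which can be absorbed in $\sigma$. By the discussion following Theorem~\ref{t:g-hol}, the next statement contains that result.

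\begin{theorem}\label{t:c-hol}
Let $\sigma>0$, and let $W$ be holomorphic in $\HH$, with $W'$ continuous in $\overline\HH$. If $W$ satisfies \eqref{W} and solves \eqref{c-hol} in the sense of distributions, then $W$ is constant.
\end{theorem}

\begin{proof}
If $c=0$, then $e^{i\theta}$ is constant, and so equal to $1$. The bounded harmonic function $\Im W'$ then vanishes on $\R$, and hence in $\HH$. By \eqref{W} we get $W'=0$.

If $c\neq0$, we take $f$ as in \eqref{f} and $k=Z'-1/Z'$, and set
\[
\Phi=-c^2\,\Im\int f\,d\zeta,\qquad h=-c^2\,\Re\int k\,d\zeta .
\]
These functions are $o(|\zeta|)$, hence admissible in $\HH$. The right side of \eqref{c-hol} equals $c^2(\Re k+i\Im f)$, so for suitable constants of integration their boundary values are again \eqref{c-bdry}. This gives (i) and (iii) as before. Condition (ii) holds because $k^2=f(f+4)$ and $f\to0$ at infinity. By Proposition~\ref{p:rigid} we have $\Phi=0$. Thus $f=0$, and so $W'=0$.
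\end{proof}

\end{document}
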